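\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{fact}{Fact}
\newtheorem{definition}{Definition}
\newtheorem{hyp}{Hypothesis}
\renewcommand{\thehyp}{\Alph{hyp}}

\newcommand{\vv}{\mathbf{v}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\PM}{\textsc{PMWIP}$_{Ent}$}

\title{The approximation threshold of information theoretical clustering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The entropy impurity of a non-negative vector is its $\ell_1$ norm times the Shannon entropy of its normalization. We study the problem of splitting a collection of $d$-dimensional vectors into $k$ groups so that the total impurity of the group sums is minimum. Cicalese and Laber proved that this problem is APX-hard and asked whether it admits a constant factor approximation. The best known ratio is $O(\log^2\min\{k,d\})$.

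We give a negative answer, assuming the log-density conjecture for planted dense subhypergraphs: no constant ratio is achievable in polynomial time, even for binary vectors of equal $\ell_1$ norm. The same follows for clustering with the Kullback--Leibler divergence and for minimizing the information loss of a channel quantizer. We also give, with no assumption, a randomized polynomial time algorithm with ratio
\[
O\Big(\min\Big\{\sqrt{\log k/\log\log k},\ \log d/\log\log d\Big\}\Big).
\]
If the planted problem remains hard when the edge size grows, then both terms are optimal up to constant factors. We support this second hypothesis with a lower bound for low-degree tests.
\end{abstract}

\section{Introduction}
Many data sets consist of histograms: the word counts of documents, the symbol frequencies of files, or the posterior distributions at the output of a channel. When such items are clustered, the natural price of a cluster is the number of bits needed to encode all its members with one code. This price does not come from a metric, and the methods that give constant factor approximations for $k$-means and $k$-median have not given one here. This paper is about how large the unavoidable loss is.

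\subsection{Problem Description}
For $\vv\in\mathbb{R}^d_+$ let $|\vv|$ be its $\ell_1$ norm. Its \emph{entropy impurity} is
\[
I(\vv)=\sum_{x=1}^d v_x\ln\frac{|\vv|}{v_x}.
\]
An instance of the \textsc{Partition with Minimum Weighted Impurity Problem} for this measure (\PM) consists of a collection $V$ of $n$ non-zero rational vectors in $\mathbb{R}^d_+$ and an integer $k$. We look for a partition ${\cal P}=(V_1,\dots,V_k)$ of $V$ that minimizes
\[
I({\cal P})=\sum_{i=1}^k I\Big(\sum_{\vv\in V_i}\vv\Big).
\]
The minimum is denoted by $\OPT$. Groups may be empty, which does not change $\OPT$. A possibly randomized algorithm has \emph{ratio} $t$ if the expected impurity of its output is at most $t\cdot\OPT$.

\subsection{Applications}
The problem arises in the choice of splits for decision trees, in the distributional clustering of words, in the compression of many short files with few code tables, and in the quantization of discrete memoryless channels. An account of these uses is given in \cite{CL}.

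\subsection{Our Results and Techniques}\label{sec:results}
Cicalese and Laber \cite{CL} showed that, for some small $\epsilon>0$, ratio $1+\epsilon$ is NP-hard to achieve. Their main open question is whether some constant ratio can be achieved. We answer it through a reduction from the following problem.

\begin{definition}[Planted dense subhypergraph]\label{def:pds}
Let $d,s,r,\alpha,\beta$ be positive integers. Choose a uniformly random $s$-subset $S$ of $[d]$. Put each $r$-subset of $S$ in $F$ with probability $p=s^\beta/\binom sr$ and each $r$-subset of $[d]$ in $B$ with probability $q=d^\alpha/\binom dr$, all independently. The task is to recover $S$ from the hypergraph $G=B\cup F$.
\end{definition}

Thus about $s^\beta$ edges on $s$ vertices are hidden among about $d^\alpha$ edges on $d$ vertices. The log-density conjecture predicts that they are hard to find when $\beta<\alpha$ and $s\ll\sqrt d$. Its origin and the evidence for it are recalled in Section~\ref{sec:planted}.

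\begin{hyp}[Log-density conjecture, planted form]\label{hypA}
For all fixed integers $2\le\beta<\alpha<r$ and $c\ge3$, with $d=s^c$, no randomized polynomial time algorithm recovers $S$ with probability at least $2/3$ for all large $s$.
\end{hyp}

It is enough for us that this holds, for infinitely many constants $t$, at the parameters
\begin{equation}\label{eq:par}
\beta=60t,\qquad \alpha=120t,\qquad r=1440t,\qquad d=s^{42t}.
\end{equation}
To locate the threshold we extend the conjecture to edges of growing size. The extension is ours. Proposition~\ref{prop:lowdeg} in the appendix shows that it has low-degree evidence of the same kind as Hypothesis~\ref{hypA}.

\begin{hyp}\label{hypB}
There is an integer $c\ge4$ such that, for the parameters \eqref{eq:par} with $s=t^c$, no randomized algorithm running in time polynomial in $d^\alpha$ recovers $S$ with probability at least $2/3$ for all large $t$.
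\end{hyp}

In the following statements, values of $k$ or $d$ below $16$ are read as $16$.

\begin{theorem}\label{thm:hard}
The following hold even for binary vectors that all have the same $\ell_1$ norm.
\begin{enumerate}
\item[(i)] Under Hypothesis~\ref{hypA}, no polynomial time algorithm for \PM{} has constant ratio.
\item[(ii)] Under Hypothesis~\ref{hypB}, there is $\epsilon>0$ such that no polynomial time algorithm for \PM{} has ratio $\epsilon\max\{\sqrt{\ln k/\ln\ln k},\ \ln d/\ln\ln d\}$ for all large $k$ and $d$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:alg}
There is a randomized polynomial time algorithm for \PM{} with ratio
\[
O\Big(\min\Big\{\sqrt{\ln k/\ln\ln k},\ \ln d/\ln\ln d\Big\}\Big).
\]
\end{theorem}

Theorem~\ref{thm:alg} is unconditional, allows arbitrary norms, and uses at most $k$ groups. The hypotheses of Theorem~\ref{thm:hard} are average-case assumptions, stronger than $P\ne NP$. We do not prove that every constant ratio is NP-hard.

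A single planted set has almost no effect on a clustering objective. Following an idea that Dughmi \cite{Dughmi} used for signaling games, we plant many more sets ourselves, so that a solver cannot tell the given one from ours. We then show that any clustering whose entropy is within a factor $t$ of the planted one reveals most of the planted sets, although each of its groups may mix $s^{\Theta(t)}$ of them.

The algorithm labels each vector with its large coordinates and with $j$ samples from the others, and puts vectors with equal labels in one class. The classes have excess entropy of about $(\ln k)/j$, and merging them into $k$ groups costs about $j\cdot\OPT$. Balancing the two gives the square root. The first estimate uses the conditioning argument familiar from correlation rounding \cite{RT}.

\subsection{Paper Organization}
Section~\ref{sec:related} reviews earlier work and Section~\ref{sec:prelim} collects basic facts. Theorems~\ref{thm:hard} and~\ref{thm:alg} are proved in Sections~\ref{sec:hard} and~\ref{sec:alg}. Section~\ref{sec:concl} lists what remains open.

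\section{Related Work}\label{sec:related}

\subsection{Impurity minimization and quantizer design}
The best previous ratio for \PM{} that does not depend on $n$ is $O(\log^2\min\{k,d\})$, due to Cicalese, Laber and Murtinho \cite{CLM}. Our labels refine their idea of grouping vectors by the largest coordinate. A constant ratio is known for $k=2$ \cite{LMP}. For $d=2$ there is an optimal partition into intervals of the vectors sorted by slope, and it can be found by dynamic programming \cite{KY}. Lemma~\ref{lem:contig} below is an approximate analogue of this property.

Given a channel $X\to Y$, associate with each output $y$ the vector $(\Pr[X=x,Y=y])_x$. A partition $\cal P$ is then a quantizer $Y\to Z$, and $I({\cal P})=H(X\mid Z)$. The mutual information lost by the quantizer is
\begin{equation}\label{eq:loss}
I({\cal P})-\sum_{\vv\in V}I(\vv).
\end{equation}

\subsection{Clustering with Kullback--Leibler divergence}
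For probability vectors, \eqref{eq:loss} is the total Kullback--Leibler divergence from the vectors to the centroids of their groups. Minimizing it is the problem $MTC_{KL}$. Chaudhuri and McGregor \cite{CM} gave an $O(\log n)$ approximation for it, and its APX-hardness was proved in \cite{CLM,CL}.

\subsection{Planted dense subhypergraphs}\label{sec:planted}
The log-density threshold was identified for graphs by Bhaskara et al.\ \cite{BCCFV}. Chlamt\'a\v{c}, Dinitz and Makarychev \cite{CDM} conjectured that it is the limit of polynomial time algorithms for every constant edge size. Their conjecture concerns distinguishing a random hypergraph from an adversarial one. Hypothesis~\ref{hypA} is the version with a random plant and recovery as the goal, and we do not claim that it follows from theirs.

Dhawan, Mao and Wein \cite{DMW} studied the random plant, with a planted set of binomial size. They proved that below the threshold polynomials of degree $d^{o(1)}$ cannot even detect it. Matching integrality gaps are known for the Sherali--Adams hierarchy \cite{ChM} and, for graphs, for the sum-of-squares hierarchy \cite{JPRX}. Low-degree recovery in this model is studied in \cite{FS}.

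\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Entropies are in nats, $\ln^+x=\ln\max\{x,1\}$, and a term $a\ln(\cdot)$ with $a=0$ is zero. For a set $K$ of vectors, $I(K)$ is the impurity of their sum. The algorithm only compares sums of non-negative terms and tolerates constant relative errors, so we ignore the rounding of logarithms.

\subsection{Bounds on impurities and probabilities}
The first fact follows from $I(\vv)=|\vv|\,H(\vv/|\vv|)$. The other two are standard.

\begin{fact}\label{f:conc}
The function $I$ is concave and satisfies $I(\vv+\vv')\ge I(\vv)+I(\vv')$. Hence it is monotone, refining a partition does not increase its impurity, and $\sum_{\vv\in V}I(\vv)\le\OPT$. Splitting a coordinate into several does not decrease $I$.
\end{fact}

\begin{fact}\label{f:tail}
Let $Y$ be a sum of independent indicators with mean $\mu$. Then $\Pr[Y=0]\le \ee^{-\mu}$, $\Pr[Y\le\mu/2]\le \ee^{-\mu/8}$, $\Pr[Y\ge a]\le\mu^a$ for integers $a\ge1$, and $\Pr[Y\ge\theta]\le2^{-\theta}$ for $\theta\ge6\mu$.
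\end{fact}

\begin{fact}\label{f:hyper}
A uniformly random $a$-subset of a finite set has at least $i$ elements in a fixed subset of density $\delta$ with probability at most $\binom ai\delta^i$.
\end{fact}

\section{Hardness of Approximation of \PM}\label{sec:hard}
Let $t\ge1$ be an integer. We call the parameters of Definition~\ref{def:pds} \emph{$t$-admissible} if $r$ is even and
\[
\alpha>\beta\ge60t,\qquad r\ge12\alpha,\qquad s\ge\max\{r^3,4^{r/t}\},\qquad d\ge s^{42t}.
\]
Theorem~\ref{thm:hard} will follow from the next, unconditional, result.

\begin{theorem}\label{thm:red}
Let the parameters be $t$-admissible, with $s$ larger than an absolute constant. Let $\cal A$ have ratio $t$ on the instances of \PM{} with $k=3d^\alpha$ whose vectors lie in $\{0,1\}^d$ and have exactly $r$ ones. Then $S$ can be recovered with probability at least $2/3$, using one call to $\cal A$ and additional time polynomial in $d^\alpha$ and $s^r$.
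\end{theorem}

We describe the reduction in Section~\ref{sec:red} and prove its correctness in Section~\ref{sec:correct}. Here $o(1)$ denotes a quantity that tends to $0$ as $s\to\infty$, uniformly over admissible parameters.

\subsection{The reduction}\label{sec:red}
Put
\[
N=d^\alpha,\qquad m=s^\beta,\qquad \lambda=s^{20t},\qquad j=30t,\qquad \theta=\frac{m}{100\lambda}.
\]
A set \emph{leans on} $A\subseteq[d]$ if it has at least $r/2$ elements in $A$. Write $(S_1,F_1)$ for the unknown pair $(S,F)$. Given $G$, we proceed as follows.

\begin{enumerate}
\item Draw independent pairs $(S_2,F_2),\dots,(S_N,F_N)$, each distributed as $(S,F)$. Let $E=G\cup F_2\cup\dots\cup F_N$.
\item Run $\cal A$ with $k=3N$ on the indicator vectors of the edges of $E$, listed in lexicographic order.
\item For each non-empty group $K$, let $\pi_K$ be its sum normalized to a probability vector, and let $A_K=\{x:\pi_K(x)\ge1/\lambda\}$, so that $|A_K|\le\lambda$. For each $j$-subset $J$ of $[d]$ form the \emph{candidate}
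\[
\bigcup\{e\in E:\ J\subseteq e \text{ and $e$ leans on } A_K\}.
\]
\item Among the candidates of size $s$, return one that contains the most edges of $G$.
\end{enumerate}
We have $\EE|E|\le N(m+1)$, and there are at most $3Nd^j\le3N^2$ candidates. So the procedure can be stopped after the stated time at a cost of $o(1)$ in its success probability.

\subsection{Correctness of the reduction}\label{sec:correct}
We refer to $S_1,\dots,S_N$ and to the edges of $B$ as \emph{sources}. Every edge of $E$ is contained in a source. The first lemma says that the sources are well spread.

\begin{lemma}\label{lem:sources}
With probability $1-o(1)$ the following hold.
\begin{enumerate}
\item[(a)] $|B|\le2N$.
\item[(b)] Any two sources share fewer than $r/2$ vertices.
\item[(c)] For every $A\subseteq[d]$ with $|A|\le\lambda$, fewer than $\lambda$ sources lean on $A$.
\end{enumerate}
\end{lemma}
\begin{proof}
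Part (a) follows from Chebyshev's inequality. Note that $s^2\le s\lambda\le\sqrt d$. By Fact~\ref{f:hyper}, the expected number of pairs violating (b) is at most $(2N)^2(s^2/d)^{r/2}\le4d^{2\alpha-r/4}\le4d^{-\alpha}$.

For (c) we may assume $|A|=\lambda$. The number of sources leaning on a fixed $A$ is a sum of independent indicators with mean at most $2N(s\lambda/d)^{r/2}\le2d^{-2\alpha}$. By Fact~\ref{f:tail} and a union bound, (c) fails with probability at most $d^\lambda(2d^{-2\alpha})^\lambda=o(1)$.
\end{proof}

The second lemma allows us to pass from a part of $S$ to all of it.

\begin{lemma}\label{lem:plant}
With probability $1-o(1)$ the following hold.
\begin{enumerate}
\item[(a)] Every vertex of $S$ lies in at least $mr/(2s)$ edges of $F$. In particular $|F|\ge m/2$.
\item[(b)] If $A\subseteq S$ and at least $\theta$ edges of $F$ lean on $A$, then every $(j+1)$-subset of $S$ is contained in an edge of $F$ that leans on $A$.
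\end{enumerate}
\end{lemma}
\begin{proof}
Condition on $S$. The expected degree of a vertex is $mr/s\ge s^{59}$, so (a) follows from Fact~\ref{f:tail}. For (b), fix $A\subseteq S$ and let $a=|A|/s$.

\medskip\noindent
\emph{Case 1.} $2^ra^{r/2}\le1/(600\lambda)$.

By Fact~\ref{f:hyper}, the expected number of edges of $F$ leaning on $A$ is at most $m/(600\lambda)=\theta/6$. So the premise of (b) holds with probability at most $2^{-\theta}$, where $\theta\ge s^{40}/100$.

\medskip\noindent
\emph{Case 2.} $2^ra^{r/2}>1/(600\lambda)$.

Since $r\ge720t$, for large $s$ we have $a>\frac14(600\lambda)^{-2/r}\ge\frac14s^{-1/10}$, and so $|A|\ge2r$. A random $r$-subset of $S$ contains a given $(j+1)$-set with probability at least $s^{-j-1}$. Given this, reveal its other $r-j-1\ge r/2$ elements one at a time. Each lies in $A$ with conditional probability at least $(|A|-r)/s\ge a/2$. Thus the expected number of edges of $F$ that contain the given set and lean on $A$ is at least
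\[
m\,s^{-j-1}(a/2)^{r/2}\ \ge\ \frac{m\,s^{-j-1}}{600\lambda\,4^{r}}\ \ge\ \frac{s^{60t-30t-1-20t-t}}{600}\ \ge\ \frac{s^8}{600}.
\]
There is no such edge with probability at most $\ee^{-s^8/600}$.

\medskip
A union bound over the at most $4^s$ choices of $A$ and of the $(j+1)$-set completes the proof.
\end{proof}

Call an edge \emph{stray} if it does not lean on $A_K$, where $K$ is its group. Call an index $i\in[N]$ \emph{missed} if every group contains fewer than $\theta$ non-stray edges of $F_i$.

\begin{lemma}\label{lem:missed}
Index $1$ is missed with probability at most $0.28+o(1)$.
\end{lemma}
\begin{proof}
Let $\cal D$ be the event of Lemma~\ref{lem:sources}, and suppose it holds. The sets $F_i$ are then disjoint. Together with the singletons of $B$ they form a partition of $E$ into at most $3N$ groups, each supported on at most $s$ coordinates. Hence $\OPT\le r|E|\ln s$.

On the other hand,
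\[
I(K)=\sum_{e\in K}\sum_{x\in e}\ln\frac1{\pi_K(x)},
\]
and a stray edge contributes at least $\frac r2\ln\lambda=10tr\ln s$ to this sum. So the expected number of stray edges, over the coins of $\cal A$, is at most $|E|/10$.

By Lemma~\ref{lem:sources}(c), fewer than $\lambda$ of the sets $F_i$ have a non-stray edge in any given group. The missed indices therefore account for at most $3N\lambda\theta=0.03Nm$ non-stray edges. It follows that
\[
\EE\Big[\mathbf 1_{\cal D}\sum_{i\text{ missed}}|F_i|\Big]\le\frac{N(m+1)}{10}+0.03Nm\le0.14Nm.
\]
The pairs $(S_i,F_i)$ are i.i.d.\ and independent of $B$. Permuting them changes neither $\cal D$ nor the input of $\cal A$. So all indices contribute equally to this expectation, and $\EE[\mathbf 1_{\cal D}\mathbf 1_{\{1\text{ missed}\}}|F|]\le0.14m$. With probability $1-o(1)$, both $\cal D$ and $|F|\ge m/2$ hold, and the claim follows.
\end{proof}

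\noindent\textbf{Proof of Theorem~\ref{thm:red}.}
With probability at least $0.72-o(1)$, the conclusions of Lemmas~\ref{lem:sources} and~\ref{lem:plant} hold and index $1$ is not missed. Assume this, and fix a group $K$ such that at least $\theta$ edges of $F$ lean on $A_K$.

Fewer than $\lambda$ sources other than $S$ lean on $A_K$. By Lemma~\ref{lem:sources}(b), each of them contains at most a fraction $(r/s)^j\le s^{-2j/3}=1/\lambda$ of the $j$-subsets of $S$. Hence some $j$-subset $J$ of $S$ is contained in none of them.

An edge of $E$ that contains $J$ and leans on $A_K$ lies in a source with the same two properties, and this source must be $S$. So the candidate of $K$ and $J$ is a subset of $S$. By Lemma~\ref{lem:plant}(b), applied to $A=S\cap A_K$ and the sets $J\cup\{x\}$ with $x\in S\setminus J$, it equals $S$.

Any other set of size $s$ omits a vertex of $S$, and with it at least $mr/(2s)\ge\lambda$ edges of $F$. By Lemma~\ref{lem:sources}(c) it contains fewer than $\lambda$ edges of $B$. So it contains fewer edges of $G$ than $S$ does, and the procedure returns $S$.
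\qed

\medskip
\noindent\textbf{Proof of Theorem~\ref{thm:hard}.}
For fixed $t$ and large $s$, the parameters \eqref{eq:par} are $t$-admissible and the reduction runs in time polynomial in $d$. This gives (i).

For $s=t^c$ with $c\ge4$ and $t$ large, they are again $t$-admissible, and $s^r\le d^{35}$. So the reduction runs in time polynomial in $d^\alpha$. In this case $\ln d=\Theta(t\ln t)$ and $\ln k=\Theta(t^2\ln t)$. Both $\sqrt{\ln k/\ln\ln k}$ and $\ln d/\ln\ln d$ are therefore $\Theta(t)$, which gives (ii).
\qed

\medskip
The objective \eqref{eq:loss} is obtained from $I({\cal P})$ by subtracting a non-negative constant. An algorithm with ratio $t$ for it thus has ratio $t$ for \PM. Rescaling the vectors in the reduction gives the following.

\begin{corollary}
Both lower bounds of Theorem~\ref{thm:hard} hold for $MTC_{KL}$ and for minimizing the mutual information lost by a quantizer with $k$ outputs.
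\end{corollary}

\section{A Matching Approximation Algorithm}\label{sec:alg}
In Section~\ref{sec:classes} we reduce \PM{} to the following \emph{merging problem}, and in Section~\ref{sec:merge} we approximate that problem within a constant factor.

We are given a set of \emph{items}. Item $b$ has a type $\tau_b$, a weight $w_b>0$ and a residue $u_b\in[0,w_b]$. For a set $K$ of items, $w(K)$ and $u(K)$ are its total weight and residue, and $K_\tau$ is the set of its items of type $\tau$. The cost of $K$ is $\Psi(K)=R(K)+T(K)$, where
\[
R(K)=\sum_{b\in K}u_b\ln\frac{w(K)}{w_b},\qquad T(K)=\sum_\tau w(K_\tau)\ln\frac{w(K)}{w(K_\tau)}.
\]
The cost of a partition is the sum of the costs of its groups. Let $\Psi^*$ be the least cost of a partition into $k$ groups, and let $U$ be the total residue.

\begin{prop}\label{prop:merge}
A partition of the items into $k$ groups, with expected cost $O(\Psi^*+U)$, can be found in randomized polynomial time.
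\end{prop}

\subsection{From vectors to classes}\label{sec:classes}
Fix integers $L\ge3$ and $j\ge0$. For $\vv\in V$ we define:
\begin{itemize}
\item its \emph{type} $\tau(\vv)=\{x:v_x>|\vv|/L\}$;
\item the vector $\vv^\circ$ obtained by setting the coordinates in $\tau(\vv)$ to zero, and $u(\vv)=|\vv^\circ|$;
\item its \emph{level} $\ell(\vv)=\lfloor\ln(|\vv|/u(\vv))\rfloor$;
\item its \emph{sample} $\sigma(\vv)$, a sequence of $j$ independent draws from the distribution $\vv^\circ/u(\vv)$.
\end{itemize}
If $u(\vv)=0$, the level is $\infty$, the sample is empty, and $u(\vv)\ell(\vv)$ is read as $0$.

Vectors with the same type, level and sample form a \emph{class}. A class $b$ is regarded as an item of that type, with $w_b=\sum_{\vv\in b}|\vv|$ and $u_b=\sum_{\vv\in b}u(\vv)$. We write $b^\circ=\sum_{\vv\in b}\vv^\circ$. The algorithm forms the classes and merges them using Proposition~\ref{prop:merge}.

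For the analysis, fix an optimal partition $V_1,\dots,V_k$. Let $W_z$ be the total norm of $V_z$. Let $W_{z\tau}$ and $u_{z\tau}$ be the sums of $|\vv|$ and of $u(\vv)$ over the vectors of type $\tau$ in $V_z$.

\begin{lemma}\label{lem:basic}
The following bounds hold.
\begin{enumerate}
\item[(a)] $U\le\OPT/\ln L\le\OPT$ and $\sum_{\vv}u(\vv)\ell(\vv)\le\OPT$.
\item[(b)] $\sum_{\vv}|\vv|\ln^+|\tau(\vv)|\le2L\cdot\OPT$.
\item[(c)] $\sum_{z,\tau}W_{z\tau}\ln(W_z/W_{z\tau})\le3L\cdot\OPT$.
\end{enumerate}
\end{lemma}
\begin{proof}
The coordinates outside $\tau(\vv)$ contribute at least $u(\vv)\max\{\ln L,\ell(\vv)\}$ to $I(\vv)$. All but at most one of the coordinates in $\tau(\vv)$ lie between $|\vv|/L$ and $|\vv|/2$, so $I(\vv)\ge(|\tau(\vv)|-1)|\vv|(\ln2)/L$. Parts (a) and (b) follow from $\sum_{\vv}I(\vv)\le\OPT$.

For (c), fix $z$ and draw $\vv$ from $V_z$ with probability $|\vv|/W_z$. Let $\pi=\EE[\vv/|\vv|]$, so that $I(V_z)=W_zH(\pi)$. We must show that $H(\tau(\vv))\le3L\,H(\pi)$.

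Let $p_x=\Pr[x\in\tau(\vv)]$. Markov's inequality gives $p_x\le L\pi_x$ and $1-p_x\le(1-\pi_x)/(1-1/L)\le L(1-\pi_x)$. The binary entropy $h$ is symmetric and increasing on $[0,1/2]$, and $h(y)/y$ is decreasing. Hence $h(p_x)\le L\,h(\pi_x)$. Moreover, $h(\pi_x)\le2\pi_x\ln(1/\pi_x)$ when $\pi_x\le1/2$. At most one $x$ has $\pi_x>1/2$, and it satisfies $h(\pi_x)\le H(\pi)$. Therefore $H(\tau(\vv))\le\sum_xh(p_x)\le3L\,H(\pi)$.
\end{proof}

The next two lemmas use the following experiment. (If $U=0$, the terms that it serves to bound are zero.) Let $\omega$ denote the samples of all vectors. Independently of $\omega$, draw $\vv\in V$ with probability $u(\vv)/U$, and then draw $X$ from $\vv^\circ/u(\vv)$. Let $Z$ be the index of the optimal group of $\vv$. Let $\tau$, $\ell$ and $\sigma=(X_1,\dots,X_j)$ be its type, level and sample. Given $\vv$, the variables $X_1,\dots,X_j,X$ are i.i.d. By the monotonicity of $I$,
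\begin{equation}\label{eq:HXZ}
U\cdot H(X\mid Z)=\sum_zI\Big(\sum_{\vv\in V_z}\vv^\circ\Big)\le\OPT.
\end{equation}

\begin{lemma}\label{lem:upper}
Every partition $\cal P$ of the classes satisfies $I({\cal P})\le\Psi({\cal P})+(2L+3)\OPT+\sum_bI(b^\circ)$. Moreover,
\[
\EE\sum_bI(b^\circ)\le\OPT+U\min\Big\{\ln d,\ \frac{\ln k}{j+1}\Big\}.
\]
\end{lemma}
\begin{proof}
Consider a group $K$, and split the coordinates of its sum as follows. The mass $v_x$ of a vector in class $b$ goes to the new coordinate $(\tau_b,x)$ if $x\in\tau_b$, and to $(b,x)$ otherwise. With $a_\tau=w(K_\tau)-u(K_\tau)$, Fact~\ref{f:conc} gives
\[
I(K)\le\sum_\tau\Big(a_\tau\ln\frac{w(K)}{a_\tau}+a_\tau\ln^+|\tau|\Big)+\sum_{b\in K}\Big(u_b\ln\frac{w(K)}{u_b}+I(b^\circ)\Big).
\]
We have $a_\tau\ln(w(K_\tau)/a_\tau)\le u(K_\tau)$. Also, $\ln(w_b/u_b)$ is at most the level of $b$ plus one. Summing over the groups,
\[
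I({\cal P})\le\Psi({\cal P})+2U+\sum_{\vv}\big(|\vv|\ln^+|\tau(\vv)|+u(\vv)\ell(\vv)\big)+\sum_bI(b^\circ).
\]
The first claim now follows from Lemma~\ref{lem:basic}.

For the second, note that $\EE\sum_bI(b^\circ)=U\cdot H(X\mid\tau,\ell,\sigma,\omega)\le U\cdot H(X\mid X_1,\dots,X_j)$. The last entropy is at most $\ln d$. By exchangeability it is also the smallest of the $j+1$ terms in the chain rule for $H(X_1,\dots,X_j,X)$. Since
\[
H(X_1,\dots,X_j,X)\le\ln k+(j+1)H(X\mid Z),
\]
the claim follows from \eqref{eq:HXZ}.
\end{proof}

\begin{lemma}\label{lem:psi}
$\EE\,\Psi^*=O(L+j)\cdot\OPT$.
\end{lemma}
\begin{proof}
Fix $\omega$, and let $w_{bz}$ and $u_{bz}$ be the weight and the residue of $b\cap V_z$. Send each class $b$, independently, to group $z$ with probability $w_{bz}/w_b$.

The expected weight of type $\tau$ in group $z$ is $W_{z\tau}$. Since $T(K)$ is the impurity of the vector of type weights, concavity and Lemma~\ref{lem:basic}(c) bound the expected sum of the terms $T$ by $3L\cdot\OPT$.

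Given that $b$ is sent to $z$, the expected weight of that group is at most $w_b+W_z$. The vectors of $b$ have the same level, so $u_bw_{bz}/w_b\le\ee\,u_{bz}$. By Jensen's inequality, the expected sum of the terms $R$ is at most
\[
\sum_{b,z}\frac{w_{bz}}{w_b}\,u_b\ln\Big(1+\frac{W_z}{w_b}\Big)\le\ee\sum_{b,z}u_{bz}\ln\frac{2W_z}{u_{bz}}.
\]
The last sum equals
\[
U\ln2+\sum_{z,\tau}u_{z\tau}\ln\frac{W_z}{W_{z\tau}}+\sum_{z,\tau}u_{z\tau}\ln\frac{W_{z\tau}}{u_{z\tau}}+\sum_{b,z}u_{bz}\ln\frac{u_{z\tau_b}}{u_{bz}}.
\]
By Lemma~\ref{lem:basic}, the first two terms add up to at most $(3L+1)\OPT$. In the third, each summand is at most the contribution of the coordinates outside $\tau$ to the impurity of the set of vectors of type $\tau$ in $V_z$. So the third term is at most $\OPT$, by Fact~\ref{f:conc}. The expectation of the fourth over $\omega$ is
\[
U\cdot H(\ell,\sigma\mid Z,\tau,\omega)\le U\big(H(\ell)+j\,H(X\mid Z)\big).
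\]
A non-negative integer variable satisfies $H(\ell)\le1+\EE\ell$. By Lemma~\ref{lem:basic}(a) and \eqref{eq:HXZ}, the right-hand side is at most $(j+2)\OPT$.
\end{proof}

\subsection{Merging the classes}\label{sec:merge}
We now prove Proposition~\ref{prop:merge}. List the items of each type in non-increasing order of $\rho_b=u_b/w_b$. Within one type, little is lost by using intervals of this list.

\begin{lemma}\label{lem:contig}
Let $A_0,\dots,A_h$ be a partition of the set $A$ of items of one type, with weights $c_0\le\dots\le c_h$, and let $R_0=\sum_iR(A_i)$. The list of $A$ can be cut into consecutive, possibly empty, intervals $J_0,\dots,J_h$ with $w(J_0)\le2c_0$ and $\sum_iR(J_i)\le2R_0+4u(A)$.
\end{lemma}
\begin{proof}
Define $l(b)$ by $b\in A_{l(b)}$. Give each index a load, initially zero, and scan the list. When $b$ is reached, let $i(b)$ be the least index $i$ whose load is below $c_i$. It exists because the loads add up to less than $w(A)$. Add $w'_b=\min\{w_b,c_{i(b)}\}$ to this load. If $w_b\le c_{i(b)}$, call $b$ \emph{small} and put it in $J_{i(b)}$. Otherwise call it \emph{large} and put it in $J_{i(b)+1}$.

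A large item has $c_{l(b)}\ge w_b>c_{i(b)}$, so $i(b)+1\le l(b)$. It also completes the load of $i(b)$. Thus each $J_i$ is an interval made of at most one large item followed by small items of total weight at most $2c_i$, and $J_0$ has no large item.

For every $i$, the set $\{b:i(b)\le i\}$ is a prefix of the list. Either it is the whole list or its $w'$-weight is at least $c_0+\dots+c_i$. The $w'$-weight of $\{b:l(b)\le i\}$ is at most $c_0+\dots+c_i$. As $\rho$ is non-increasing, $\sum_{i(b)\le i}\rho_bw'_b\ge\sum_{l(b)\le i}\rho_bw'_b$. Summation by parts yields
\[
\sum_b\rho_bw'_b\ln\frac{c_{i(b)}}{w_b}\le\sum_b\rho_bw'_b\ln\frac{c_{l(b)}}{w_b}\le R_0.
\]
A large item $b$ contributes at least $-u_b$ to the left-hand side. If $u'$ is the total residue of the large items, we get
\[
\sum_{b\text{ small}}u_b\ln\frac{c_{i(b)}}{w_b}\le R_0+u'.
\]

Let $f$ be the large item of $J_i$, with $w_f=u_f=0$ if there is none. For a small item $b\in J_i$,
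\[
\ln\frac{w(J_i)}{w_b}\le\ln\frac{c_i}{w_b}+\ln2+\frac{w_f}{2c_i}.
\]
When $f$ exists, the small items of $J_i$ have total residue at most $2c_i\rho_f$, so the last term contributes at most $u_f$ to $R(J_i)$. Also $w(J_i)\le3c_{l(f)}$, so the large items themselves contribute at most $R_0+u'\ln3$ in all. Altogether, $\sum_iR(J_i)\le2R_0+(2+\ln3)u'+(u(A)-u')\ln2$.
\end{proof}

Different types will share groups only through short prefixes of their lists. A \emph{guess} consists of an integer $k'\in[k]$, an integer power $C$ of two, and a type $\tau^*$. Let $\varphi(x)=x\ln(\ee+C/x)$. This function is increasing and concave with $\varphi(0)=0$, and so it is subadditive.

A \emph{plan} for the guess cuts the list of each type $\tau$ into a possibly empty prefix $P_\tau$ of weight at most $6C$ and some further intervals. There may be at most $k-k'$ further intervals over all types. The \emph{price} of the plan is the sum of $R$ over all prefixes and intervals, plus $\sum_{\tau\ne\tau^*}\varphi(w(P_\tau))$. A cheapest plan is found by dynamic programming over the concatenated lists, the state being the current position and the number of intervals used.

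\begin{lemma}\label{lem:plan}
If $\Lambda=\Psi^*+U>0$, then some guess with $k'C\ge\Lambda/6$ has a plan of price $O(\Lambda)$.
\end{lemma}
\begin{proof}
Let $K_1,\dots,K_k$ attain $\Psi^*$, with weights $c_1\le\dots\le c_k$. If $c_1\le\Lambda$, let $g$ be the largest index with $gc_g\le\Lambda$, and put $C_0=\Lambda/g$. Otherwise put $g=1$ and $C_0=c_1$. Let $C$ be the power of two in $[C_0,2C_0)$. In both cases
\[
gC\ge\Lambda,\qquad c_i\le C\ \text{ for } i\le g,\qquad c_i\ge C/4\ \text{ for } i>g.
\]

Choose a type of largest weight in each group, and let $\tau^*$ be the one chosen for $K_1$ (any type if $K_1$ is empty). An item is \emph{foreign} if it does not have the chosen type of its group. It is \emph{loose} if it is foreign or lies in $K_1\cup\dots\cup K_g$. Let $Q_\tau$ be the set of loose items of type $\tau$.

A type that is not chosen has at most half the weight of its group. So the foreign items weigh at most $\Psi^*/\ln2\le1.5\Lambda$, and the loose items weigh at most $2.5gC$. The loose items of types other than $\tau^*$ weigh at most $2.5\Lambda$: in the first case $c_1+\dots+c_g\le\Lambda$, and in the second they are all foreign.

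For a non-empty group let $\delta_i=\ln^+(C/(4c_i))$. This is positive only in the first case and for $i\le g$, so $\sum_ic_i\delta_i\le gC/4\le\Lambda$. For $0<x\le c_i$ we have
\[
\ln(\ee+6C/x)\le\ln(c_i/x)+\delta_i+4.
\]
Apply this first with $x=w_b$ for each loose $b\in K_i$, and then with $x=w((K_i)_\tau)$ for each loose set $(K_i)_\tau$ with $\tau\ne\tau^*$. Using the subadditivity of $\varphi$, we obtain
\begin{equation}\label{eq:loose}
\sum_{b\text{ loose}}u_b\ln\Big(\ee+\frac{6C}{w_b}\Big)=O(\Lambda),\qquad\sum_{\tau\ne\tau^*}\varphi(w(Q_\tau))=O(\Lambda).
\end{equation}

We now form \emph{blocks}, each of a single type. For $i>g$, the non-loose items of $K_i$ form a block. In each $Q_\tau$, every item of weight at least $3C$ forms a block. The other items of $Q_\tau$ are packed greedily into blocks of weight in $[3C,6C)$, leaving a possibly empty \emph{remainder} of weight below $3C$.

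The loose items give $g'\le5g/6$ blocks. Put $k'=g-g'$, a positive integer with $k'C\ge gC/6\ge\Lambda/6$. There are at most $k-g+g'=k-k'$ blocks. By \eqref{eq:loose}, the sum of $R$ over all blocks and remainders is $O(\Lambda)$.

For each type $\tau$, apply Lemma~\ref{lem:contig} to its blocks together with its remainder, and let $P_\tau=J_0$. The number of further intervals is at most the number of blocks. The weight of $P_\tau$ is at most twice that of the remainder. Hence $w(P_\tau)\le6C$ and $\varphi(w(P_\tau))\le2\varphi(w(Q_\tau))$. By \eqref{eq:loose}, the price of this plan is $O(\Lambda)$.
\end{proof}

\noindent\textbf{Proof of Proposition~\ref{prop:merge}.}
We may assume that $k$ is at most the number of items. If $U=0$ and there are at most $k$ types, grouping by type has cost zero. Otherwise $\Lambda$ is at least the smallest positive number among the $u_b$ and the $w_b\ln2$. The value $C$ of Lemma~\ref{lem:plan} lies between $\Lambda/k$ and $2\max\{\Lambda,\sum_bw_b\}$, so polynomially many guesses suffice.

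For each guess that has a plan, compute a cheapest one. Make each further interval a group, and send each prefix independently to a uniformly random one of $k'$ additional groups. Return the partition of least cost.

Consider the guess of Lemma~\ref{lem:plan}. An interval has cost $\Psi=R$. An additional group $K$ has cost
\[
\Psi(K)\le\sum_{P_\tau\subseteq K}\Big(R(P_\tau)+2w(P_\tau)\ln\frac{w(K)}{w(P_\tau)}\Big).
\]
Let $W'=\sum_{\tau\ne\tau^*}w(P_\tau)$. This is at most the price, so $W'=O(\Lambda)=O(k'C)$. For the type $\tau^*$ we have $w(P_{\tau^*})\ln(w(K)/w(P_{\tau^*}))\le W'$. For any other type, the group that receives $P_\tau$ has expected weight at most $12C+W'/k'=O(C)$. By Jensen's inequality, the expectation of $w(P_\tau)\ln(w(K)/w(P_\tau))$ is then $O(\varphi(w(P_\tau)))$. So the expected total cost is at most a constant times the price, which is $O(\Lambda)$.
\qed

\medskip
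\noindent\textbf{Proof of Theorem~\ref{thm:alg}.}
By Proposition~\ref{prop:merge} and Lemmas~\ref{lem:basic}(a), \ref{lem:upper} and~\ref{lem:psi}, the algorithm has ratio
\[
O\bigg(L+j+\frac1{\ln L}\min\Big\{\ln d,\ \frac{\ln k}{j+1}\Big\}\bigg).
\]
The choice $L=j=2+\lceil\sqrt{\ln k/\ln\ln k}\,\rceil$ gives $O(\sqrt{\ln k/\ln\ln k})$. The choice $L=2+\lceil\sqrt{\ln d}\,\rceil$ and $j=0$ gives $O(\ln d/\ln\ln d)$. We use the choice with the smaller bound.
\qed

\section{Conclusions}\label{sec:concl}
Under the planted log-density conjecture, neither \PM{} nor $MTC_{KL}$ has a constant factor approximation. This settles the question of \cite{CL} conditionally. Under the extension to growing edge size, the best polynomial time ratio for \PM{} is $\Theta(\sqrt{\log k/\log\log k})$ as a function of $k$ and $\Theta(\log d/\log\log d)$ as a function of $d$.

Two questions remain. One is whether every constant ratio can be excluded assuming only $P\ne NP$. The other is the threshold for $MTC_{KL}$, to which our lower bounds apply but the guarantee of our algorithm does not.

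\appendix
\section{Low-Degree Evidence for Hypothesis~\ref{hypB}}
We adapt the conditioning argument of \cite{DMW} so that it is uniform in the edge size. The result is evidence for Hypothesis~\ref{hypB}, not a proof of it, and none of the proofs above uses it.

\begin{prop}\label{prop:lowdeg}
Let the parameters be $t$-admissible and let $r^3D\le s^{(\alpha-\beta)/(2r)}$. There is an event $\cal E$ of probability $1-o(1)$ such that every polynomial $f$ of degree at most $D$ in the edge indicators satisfies
\[
\big|\EE[f(G)\mid{\cal E}]-\EE f(B)\big|\le o(1)\sqrt{\mathrm{Var}\,f(B)}.
\]
\end{prop}
\begin{proof}
Consider sets $M$ of $h$ edges, $1\le h\le D$, that cover exactly $y$ vertices. Then $y\le rh$, and a ground set of size $a$ supports at most $a^y(rD)^{rh}$ such sets. Call $M$ \emph{dense} if $y<(r-\alpha)h$. Let $\cal E$ be the event that $F$ contains no dense $M$. Since $p\le r^rs^{\beta-r}$ and $r\le s^{1/3}$,
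\[
1-\Pr[{\cal E}]\le\sum_{h\ge1}rh\,\big((r^2D)^rs^{\beta-\alpha}\big)^h\le\sum_{h\ge1}rh\,s^{-h/2}=o(1).
\]

The functions $\chi_M=\prod_{e\in M}(\mathbf 1_e-q)/\sqrt{q(1-q)}$, together with the constant $1$, form an orthonormal basis of the polynomials of degree at most $D$ under the law of $B$. Given $(S,F)$, the mean of $\chi_M(G)$ is $((1-q)/q)^{h/2}$ if $M\subseteq F$, and zero otherwise. Thus $\EE[\chi_M(G)\mid{\cal E}]$ vanishes for dense $M$. For the other sets it lies between $0$ and $q^{-h/2}(s/d)^yp^h/\Pr[{\cal E}]$. Using $q\ge d^{\alpha-r}$ and $s^2\le d$, we obtain
\begin{align*}
\Pr[{\cal E}]^2\sum_M\EE[\chi_M(G)\mid{\cal E}]^2
&\le\sum_{h\ge1}rh\Big(\frac{s^2}d\Big)^{(r-\alpha)h}(rD)^{rh}\Big(\frac{p^2}q\Big)^h\\
&\le\sum_{h\ge1}rh\,\big((r^3D)^rs^{2(\beta-\alpha)}\big)^h=o(1).
\end{align*}
The claim follows from the Cauchy--Schwarz inequality.
\end{proof}

For the parameters of Hypothesis~\ref{hypB} we may take $D=\lfloor t^{c/48}/r^3\rfloor$, while the logarithm of the input size is $\Theta(t^2\ln t)$. By choosing $c$ large, $D$ exceeds any prescribed power of this logarithm.

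\end{document}
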